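\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def \RR {\mathbb{R}}
\def \NN {\mathbb{N}}

\begin{document}
\title[Stable estimates for the fractal Burgers equation]{A short proof of the stable estimates for the source solution of the critical fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jakubowski and Serafin that the source solution of the critical fractal Burgers equation, of arbitrary mass, is comparable with the isotropic $\alpha$-stable density. The upper and the lower bound follow together from one scalar differential inequality.
\end{abstract}

\maketitle

\section{Introduction}

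Fix $d\in\NN$, $\alpha\in(1,2)$, $b\in\RR^d$ and $M>0$, and put $q=(\alpha-1)/d$. This note concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
u_t-\Delta^{\alpha/2}u+b\cdot\nabla\left(u|u|^q\right)=0, & t>0,\ x\in\RR^d,\\
u(0,\cdot)=M\delta_0,
\end{cases}
\end{equation}
where $\Delta^{\alpha/2}$ is the Fourier multiplier with symbol $-|\xi|^\alpha$. The study of such equations goes back to Biler, Funaki and Woyczy\'nski \cite{BFW}. For our choice of $q$, diffusion and convection scale in the same way. Biler, Karch and Woyczy\'nski \cite{BKW1} showed that \eqref{eq:problem} then has a unique source solution $u_M$. It is self-similar, and it governs the large time behaviour of integrable solutions of mass $M$.

Let $p(t,x)$ be the heat kernel of $\Delta^{\alpha/2}$. Brandolese and Karch \cite{BK} obtained the bound $u_M\le Cp$ for small $M$. Jakubowski and Serafin \cite[Theorem 1.1]{JS1} removed the restriction on $M$ and added the matching lower bound. We prove their theorem in the following form.

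\begin{theorem}\label{thm:main}
Let $d\ge1$, $\alpha\in(1,2)$, $q=(\alpha-1)/d$, $b\in\RR^d$ and $M>0$. The source solution $u_M$ of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:main}
e^{-K}Mp(t,x)\le u_M(t,x)\le e^{K}Mp(t,x),\qquad t>0,\ x\in\RR^d,
\end{equation}
where
$$
K=\frac{\pi\kappa\,|b|\,\|u_M(1,\cdot)\|_\infty^q}{\sin(\pi/\alpha)}<\infty,
\qquad
\kappa=\sup_{x\in\RR^d}\frac{|\nabla p(1,x)|}{p(1,x)}.
$$
In particular, $C^{-1}p\le u_M\le Cp$ with $C=C(d,\alpha,M,b)=e^K\max(M,M^{-1})$.
\end{theorem}

The proof in \cite{JS1} first shows that $u_M(1,\cdot)$ vanishes at infinity, so that the drift $b\,u_M^q$ is small outside a ball. The upper bound then comes from iterating the Duhamel formula with an auxiliary weighted kernel. The lower bound is deduced from the upper one for large $|x|$, and compact sets are treated separately. This scheme was streamlined and extended to integrable initial data in \cite{JS2}. Related results for the quasi-geostrophic equation and for singular initial data are in \cite{JS3,JS4}.

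Our proof needs no smallness, decay at infinity or iteration. Let $P_t$ be the stable semigroup. For fixed $t$ and $x$, the function
$$
f(s)=P_{t-s}[u_M(s,\cdot)](x)
$$
runs from $Mp(t,x)$ at $s=0$ to $u_M(t,x)$ at $s=t$. Because $u_M\ge0$ and $\kappa<\infty$, its derivative is controlled by $f$ itself:
\begin{equation}\label{eq:idea}
|f'(s)|\le \mathrm{const}\cdot(t-s)^{-1/\alpha}s^{1/\alpha-1}f(s).
\end{equation}
The coefficient is integrable over $(0,t)$, and its integral does not depend on $t$. Gronwall's argument now gives both halves of \eqref{eq:main}.

The ingredients are known. Differentiating along $s\mapsto P_{t-s}u(s)$ is the classical way to derive the Duhamel formula, and it is a basic tool of the Bakry--\'Emery method \cite{BGL}. The gradient estimate for $p$ is taken from Bogdan and Jakubowski \cite{BJ}. It is combined with the semigroup property throughout \cite{JS1,JS2,JS3,JS4}, where the same beta integral appears. A rescaled form of $f$ is estimated in \cite[Section 3.1]{JS4} by means of a conservation law. What we add is the observation that $f$ satisfies the closed inequality \eqref{eq:idea}, which we have not seen in the literature.

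Section 2 recalls the facts about $p$ and $u_M$ that we use. We establish \eqref{eq:idea} in Section 3 and deduce Theorem \ref{thm:main} in Section 4.

\section{Preliminaries}

\subsection{Notation}
We abbreviate $u_M(s,\cdot)$ to $u_M(s)$, and $\|\cdot\|_r$ is the norm of $L^r(\RR^d)$. The symbol $\approx$ means that the ratio of the two sides lies between positive constants that depend only on the dimension and $\alpha$. The gradient of $p$ is always taken in its space argument.

\subsection{Properties of $p(t,x)$}
The kernel
$$
p(t,x)=(2\pi)^{-d}\int_{\RR^d}e^{ix\cdot\xi}e^{-t|\xi|^\alpha}\,d\xi=t^{-d/\alpha}p(1,t^{-1/\alpha}x)
$$
is a smooth probability density in $x$, and it is bounded together with its gradient. We write $P_t\phi=p(t,\cdot)*\phi$ for $t>0$, and $P_0\phi=\phi$. The semigroup identity and its derivative in $x$ read
\begin{equation}\label{eq:CK}
P_\sigma[p(\tau,\cdot)]=p(\sigma+\tau,\cdot),\qquad
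P_\sigma[\nabla p(\tau,\cdot)]=\nabla p(\sigma+\tau,\cdot),\qquad \sigma,\tau>0.
\end{equation}
We also use the standard estimates
$$
p(1,x)\approx(1+|x|)^{-d-\alpha},\qquad
|\nabla p(1,x)|\approx|x|\,(1+|x|)^{-d-2-\alpha};
$$
see \cite{BG} and \cite{BJ}. (The second follows from the first in dimension $d+2$: subordination to the Gaussian kernel gives $\nabla p(1,x)=-2\pi x\,p^{(d+2)}(1,(x,0,0))$, where $p^{(d+2)}$ is the kernel on $\RR^{d+2}$.) Hence $\kappa<\infty$, and by scaling
\begin{equation}\label{eq:grad}
|\nabla p(\tau,x)|\le\kappa\,\tau^{-1/\alpha}p(\tau,x),\qquad \tau>0,\ x\in\RR^d.
\end{equation}

\subsection{Duhamel formula}
We start from the same description of the source solution as \cite[Section 2.3]{JS1}. By \cite[Theorem 2.1]{BKW1},
$$
u_M(t,x)=t^{-d/\alpha}U(t^{-1/\alpha}x),\qquad 0\le U\in L^1(\RR^d)\cap L^\infty(\RR^d),
$$
where the profile $U$ is determined by $d,\alpha,M,b$. The function $u_M$ solves \eqref{eq:problem} in the mild sense: for $t>0$ and $x\in\RR^d$,
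\begin{equation}\label{eq:Duhamel}
u_M(t,x)=Mp(t,x)-\int_0^t\int_{\RR^d}b\cdot\nabla p(t-r,x-z)\,u_M(r,z)^{1+q}\,dz\,dr.
\end{equation}
(In \cite{JS1} the integral carries the opposite sign. This amounts to replacing $b$ by $-b$, and only $|b|$ enters our estimates.) The form of $u_M$ gives
\begin{equation}\label{eq:norms}
\|u_M(r)\|_1=\|U\|_1,\qquad \|u_M(r)\|_\infty=r^{-d/\alpha}\|U\|_\infty,\qquad r>0.
\end{equation}
Put $A=\kappa|b|\,\|U\|_\infty^q$. Since $dq=\alpha-1$, we have $0\le u_M(r)^{1+q}\le\|U\|_\infty^q\,r^{1/\alpha-1}u_M(r)$. Together with \eqref{eq:grad}, this yields, for $\tau,r>0$ and $y\in\RR^d$,
\begin{equation}\label{eq:key}
\int_{\RR^d}|b\cdot\nabla p(\tau,y-z)|\,u_M(r,z)^{1+q}\,dz
\le A\,\tau^{-1/\alpha}r^{1/\alpha-1}P_\tau[u_M(r)](y).
\end{equation}

\section{Behaviour of $u_M$ along the stable semigroup}

Fix $t>0$ and $x\in\RR^d$, and define
$$
f(0)=Mp(t,x),\qquad f(s)=P_{t-s}[u_M(s)](x)\quad\text{for }0<s\le t.
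$$
Thus $f(t)=u_M(t,x)$. Let $k(s)=A(t-s)^{-1/\alpha}s^{1/\alpha-1}$ for $0<s<t$. By Euler's beta integral,
\begin{equation}\label{eq:beta}
\int_0^tk(s)\,ds=A\int_0^1(1-v)^{-1/\alpha}v^{1/\alpha-1}\,dv=\frac{\pi A}{\sin(\pi/\alpha)}=K.
\end{equation}

\begin{lemma}\label{lem:ode}
The function $f$ is absolutely continuous on $[0,t]$, and $|f'|\le kf$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:norms}, $f$ is bounded. Indeed, $0\le f(s)\le p(t/2,0)\|U\|_1$ for $0<s\le t/2$, and $0\le f(s)\le(t/2)^{-d/\alpha}\|U\|_\infty$ for $t/2\le s\le t$. Put
$$
g(r)=\int_{\RR^d}b\cdot\nabla p(t-r,x-z)\,u_M(r,z)^{1+q}\,dz,\qquad 0<r<t.
$$
Inequality \eqref{eq:key} with $\tau=t-r$ and $y=x$ says that $|g|\le kf$. In particular, $g$ is integrable on $(0,t)$. It therefore suffices to show that
\begin{equation}\label{eq:f}
f(s)=f(0)-\int_0^sg(r)\,dr,\qquad 0<s\le t.
\end{equation}
For $s=t$ this is \eqref{eq:Duhamel}. For $s<t$, write \eqref{eq:Duhamel} at the point $(s,y)$, multiply by $p(t-s,x-y)$, and integrate in $y$. The left side becomes $f(s)$. By \eqref{eq:CK}, the kernels $p(s,y)$ and $\nabla p(s-r,y-z)$ on the right become $p(t,x)$ and $\nabla p(t-r,x-z)$, which gives \eqref{eq:f}. Fubini's theorem applies because, by \eqref{eq:key} and $P_{t-s}P_{s-r}=P_{t-r}$,
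\begin{multline*}
\int_0^s\int_{\RR^d}\int_{\RR^d}p(t-s,x-y)\,|b\cdot\nabla p(s-r,y-z)|\,u_M(r,z)^{1+q}\,dz\,dy\,dr\\
\le A\int_0^s(s-r)^{-1/\alpha}r^{1/\alpha-1}f(r)\,dr\le K\sup_{[0,t]}f<\infty.\qedhere
\end{multline*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $t>0$ and $x\in\RR^d$, let $f$ and $k$ be as in Section 3, and put $\Lambda(s)=\int_0^sk(r)\,dr$. By Lemma \ref{lem:ode}, the functions $e^{\pm\Lambda}f$ are absolutely continuous on $[0,t]$, and almost everywhere
$$
(e^{-\Lambda}f)'=e^{-\Lambda}(f'-kf)\le0,\qquad
(e^{\Lambda}f)'=e^{\Lambda}(f'+kf)\ge0.
$$
Since $\Lambda(0)=0$ and, by \eqref{eq:beta}, $\Lambda(t)=K$, we obtain
$$
e^{-K}f(0)\le f(t)\le e^{K}f(0).
$$
As $f(0)=Mp(t,x)$ and $f(t)=u_M(t,x)$, this is \eqref{eq:main}.
\end{proof}

\begin{rem}
Self-similarity was used only to bound the norms in \eqref{eq:norms}, so the proof also gives \cite[Theorem 1.1]{JS2}. Let $u\ge0$ be the mild solution of the same equation with initial datum $0\le u_0\in L^1(\RR^d)$. It is known that
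$$
\|u(r)\|_1\le c\|u_0\|_1,\qquad \|u(r)\|_\infty\le c\|u_0\|_1\,r^{-d/\alpha},
$$
with $c$ independent of $u_0$ and $r$; see \cite{BKW2} and \cite[Lemma 3.1]{JS2}. Taking $f(0)=P_tu_0(x)$ and $A=\kappa|b|(c\|u_0\|_1)^q$ in the argument above, we get
$$
e^{-K}P_tu_0\le u(t)\le e^{K}P_tu_0,\qquad K=\frac{\pi A}{\sin(\pi/\alpha)}.
$$
The constant depends on $u_0$ only through its mass. If $q$ in the equation is replaced by some $q'>q$ and $u_0$ is also bounded, then $u^{q'}\le\|u_0\|_\infty^{q'-q}u^q$ by the maximum principle. The same estimate then holds with $A$ multiplied by $\|u_0\|_\infty^{q'-q}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators},
Springer, 2014.

\bibitem{BFW}
P.~Biler, T.~Funaki and W.~A. Woyczy\'nski,
Fractal Burgers equations,
\emph{J. Differential Equations} 148 (1998), 9--46.

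\bibitem{BKW1}
P.~Biler, G.~Karch and W.~A. Woyczy\'nski,
Critical nonlinearity exponent and self-similar asymptotics for L\'evy conservation laws,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 613--637.

\bibitem{BKW2}
P.~Biler, G.~Karch and W.~A. Woyczy\'nski,
Asymptotics for conservation laws involving L\'evy diffusion generators,
\emph{Studia Math.} 148 (2001), 171--192.

\bibitem{BG}
R.~M. Blumenthal and R.~K. Getoor,
Some theorems on stable processes,
\emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

\bibitem{BJ}
K.~Bogdan and T.~Jakubowski,
Estimates of heat kernel of fractional Laplacian perturbed by gradient operators,
\emph{Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem{BK}
L.~Brandolese and G.~Karch,
Far field asymptotics of solutions to convection equation with anomalous diffusion,
\emph{J. Evol. Equ.} 8 (2008), 307--326.

\bibitem{JS1}
T.~Jakubowski and G.~Serafin,
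Stable estimates for source solution of critical fractal Burgers equation,
arXiv:1507.07695.

\bibitem{JS2}
T.~Jakubowski and G.~Serafin,
Pointwise estimates for solutions of fractal Burgers equation,
arXiv:1508.00370.

\bibitem{JS3}
T.~Jakubowski and G.~Serafin,
Uniform pointwise asymptotics of solutions to quasi-geostrophic equation,
arXiv:1812.10856.

\bibitem{JS4}
T.~Jakubowski and G.~Serafin,
Fractional Burgers equation with singular initial condition,
arXiv:2207.12365.

\end{thebibliography}

\end{document}
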